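\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\cram}{\xrightarrow{\mathrm{c-ram}}}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Sharp thresholds for constrained Ramsey and anti-Ramsey problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has the constrained Ramsey property for $(K_{1,k},H)$ if each of its edge-colourings contains a monochromatic $K_{1,k}$ or a rainbow $H$. Behague, Hancock, Hyde, Letzter and Morrison showed that, for $k\ge3$ and $H$ not a forest, the threshold for this property in $G(n,p)$ has order $n^{-1/m_2(H)}$.

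We prove that the threshold is sharp, except possibly when $k=3$, $m_2(H)=2$ and some triangle of $H$ lies in no larger subgraph $J$ with $2v(J)-3$ edges. No balancedness assumption is needed. Among $2$-balanced graphs, $(K_{1,3},K_3)$ is the only pair without a sharp threshold. We also obtain a sharp anti-Ramsey threshold for every $H$ with $m_2(H)\ge19$.
\end{abstract}

\section{Introduction}

Given graphs $G$, $H_1$ and $H_2$, write $G\cram(H_1,H_2)$ if, however the edges of $G$ are coloured, some copy of $H_1$ is monochromatic or some copy of $H_2$ is rainbow. This is the \emph{constrained Ramsey property}. It can hold only if $H_1$ is a star or $H_2$ is a forest. Its threshold in $G(n,p)$ when $H_2$ is a forest was found by Collares, Kohayakawa, Moreira and Mota~\cite{CKMM}. We study the pairs $(K_{1,k},H)$ in which $H$ contains a cycle. The case $k=2$ is known as the \emph{anti-Ramsey property} for $H$.

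A function $\hat p=\hat p(n)$ is a \emph{coarse threshold} for an increasing property if the probability that $G(n,p)$ has the property tends to $0$ for $p=o(\hat p)$ and to $1$ for $p=\omega(\hat p)$. It is \emph{semi-sharp} if these conclusions hold for $p\le c\hat p$ and $p\ge C\hat p$, for some constants $c,C>0$. It is \emph{sharp} if they hold for $p\le(1-\eps)\hat p$ and $p\ge(1+\eps)\hat p$, for every fixed $\eps>0$. We write w.h.p.\ for `with probability tending to $1$'.

Let $m(H)$ be the maximum of $e(J)/v(J)$ over subgraphs $J\subseteq H$, and call $H$ \emph{balanced} if $J=H$ attains it. Put $d_2(J)=(e(J)-1)/(v(J)-2)$ for $v(J)\ge3$, and $d_2(K_2)=1/2$. Let $m_2(H)$ be the maximum of $d_2(J)$ over $J\subseteq H$. The graph $H$ is \emph{$2$-balanced} if $J=H$ attains this maximum, and \emph{strictly $2$-balanced} if no other subgraph does.

The order of the threshold for $k\ge3$ was determined by Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM}, with the $1$-statement due to Kohayakawa, Konstadinidis and Mota~\cite{KKM}.

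\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{BHHLM}}]\label{thm:old}
Let $k\ge3$ and let $H$ be a graph that is not a forest. Then $n^{-1/m_2(H)}$ is a coarse threshold for $G(n,p)\cram(K_{1,k},H)$. It is semi-sharp unless $k=3$ and every strictly $2$-balanced $J\subseteq H$ with $m_2(J)=m_2(H)$ is a triangle. It is not semi-sharp for $(K_{1,3},K_3)$.
\end{theorem}

In their concluding remarks they raise the following problem.

\begin{question}[\cite{BHHLM}]\label{q}
Which of the semi-sharp constrained Ramsey thresholds are sharp?
\end{question}

For the ordinary Ramsey property, sharpness was proved for triangles by Friedgut, R\"odl, Ruci\'nski and Tetali~\cite{FRRT}. It was extended to classes of strictly $2$-balanced graphs by Schacht and Schulenburg~\cite{SS} and by Friedgut, Kuperwasser, Samotij and Schacht~\cite{FKSS}. Balancedness is a real restriction here, because passing to a strictly $2$-balanced subgraph of $H$ may move the threshold by a constant factor.

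Our main result makes no such restriction. Call $H$ \emph{exceptional} if $m_2(H)=2$ and some triangle of $H$ lies in no subgraph $J\subseteq H$ with $v(J)\ge4$ and $d_2(J)=2$.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $H$ be a graph that is not a forest. If $k\ge4$ or $H$ is not exceptional, then there is $\hat p=\Theta(n^{-1/m_2(H)})$ such that, for every $\eps>0$,
\[
\lim_{n\to\infty}\Pr[G(n,p)\cram(K_{1,k},H)]=
\begin{cases}0&\text{if }p\le(1-\eps)\hat p,\\ 1&\text{if }p\ge(1+\eps)\hat p.\end{cases}
\]
\end{theorem}

This answers Question~\ref{q} for all pairs $(K_{1,k},H)$ with $k\ge4$ and $H$ not a forest. For $k=3$ it includes graphs, such as $K_4$ minus an edge and the prism, for which Theorem~\ref{thm:old} gives only a coarse threshold. Some exception is necessary, and for $2$-balanced graphs we obtain a complete answer.

\begin{corollary}\label{cor}
Let $k\ge3$ and let $H$ be $2$-balanced and not a forest. The constrained Ramsey property for $(K_{1,k},H)$ has a sharp threshold if and only if $(k,H)\ne(3,K_3)$.
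\end{corollary}

Most of the work goes into reducing sharpness to a colouring statement.

\begin{theorem}\label{thm:red}
Let $k\ge2$, let $H$ be a graph that is not a forest, and suppose that $n^{-1/m_2(H)}$ is a coarse threshold for $G(n,p)\cram(K_{1,k},H)$. Suppose that every graph $B$ with $m(B)=m_2(H)$ has an edge-colouring with no monochromatic $K_{1,k}$ and no rainbow copy of any $J\subseteq H$ with $m_2(J)=m_2(H)$. Then the property has a sharp threshold.
\end{theorem}

Kuperwasser~\cite{Kup} proved that $n^{-1/m_2(H)}$ is a semi-sharp anti-Ramsey threshold when $m_2(H)\ge19$. Theorem~\ref{thm:red} strengthens this too.

\begin{theorem}\label{thm:anti}
If $m_2(H)\ge19$, then the anti-Ramsey property for $H$ has a sharp threshold.
\end{theorem}

As in earlier proofs of sharpness, we start from Friedgut's theorem~\cite{Fri}. If the threshold is not sharp, then adding a random copy of some fixed graph $B$ often destroys colourability, while adding a small proportion of random edges does not. We use a colouring of these random edges to find many places where $B$ can be inserted, at the price of deleting boundedly many edges. We then show that such deletions cannot always undo the effect of $B$.

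\subsection*{Organisation}
Section~\ref{sec:ins} contains the insertion argument, and Section~\ref{sec:red} proves Theorem~\ref{thm:red}. The other results are deduced in Section~\ref{sec:col}, and Section~\ref{sec:end} lists what remains open. For the inequalities of Harris, Janson and McDiarmid, see~\cite{JLR}.

\section{Inserting edges into a colouring}\label{sec:ins}

From now on $k\ge2$, and $H$ contains a cycle and (without loss of generality) has no isolated vertices. Put
\[
m=m_2(H),\qquad \alpha=1/m<1,\qquad h=v(H),\qquad N=n^{2-\alpha}.
\]
All colourings are edge-colourings. A colouring is \emph{good} if it has no monochromatic $K_{1,k}$ and no rainbow $H$. A \emph{pair} is an edge of $K_n$. For an injection $x:V(B)\to[n]$, we write $B_x$ for the image of $B$.

\begin{lemma}\label{lem:ins}
Let $B$ be a graph with $b$ vertices and edges $e_1,\dots,e_r$, let $C>0$ and let $p_2=\Theta(n^{-\alpha})$. There are $\gamma>0$ and, for each $\zeta>0$, constants $K(\zeta),d(\zeta)>0$ such that the following holds for all fixed $\zeta_1,\dots,\zeta_r>0$.

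Let $G_1$ be a graph on $[n]$ with at most $CN$ edges, let $\cT$ be a family of at most $\exp(n\log^4n)$ graphs on $[n]$, and let $G_2\sim G(n,p_2)$. Then w.h.p., if $G_1\cup G_2$ has a good colouring, there are graphs $\Gamma_1,\dots,\Gamma_r\subseteq K_n-G_1$ and edge sets $M_j(f)\subseteq G_1$, for $f\in\Gamma_j$, with the following properties.
\begin{itemize}
\item[(a)] Each $M_j(f)$ has at most $K(\zeta_j)$ edges and maximum degree less than $k$. Each edge of $G_1$ lies in at most $n^{1-\gamma}$ of these sets.
\item[(b)] If $T\in\cT$ has at least $\zeta_jn^h$ copies of $K_h$, then $e(T\cap\Gamma_j)\ge d(\zeta_j)n^2$.
\item[(c)] For all but $o(n^b)$ injections $x$ with $x(e_j)\in\Gamma_j$ for every $j$, the graph $G_1\cup B_x$ has a colouring with no monochromatic $K_{1,k}$, in which each $M_j(x(e_j))\cup\{x(e_j)\}$ is a colour class, and every rainbow copy $H'$ of $H$ satisfies $m_2(H'\cap B_x)=m$.
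\end{itemize}
\end{lemma}

The proof takes up the rest of this section. As in the container method~\cite{BMS,ST}, we describe the relevant part of a colouring with few enough bits to permit a union bound.

\subsection{Counting thin graphs}

Call a graph $I$ \emph{thin} if it is isomorphic to a non-empty subgraph of $H$ without isolated vertices and $m_2(I)<m$. Choose $\gamma_0>0$ such that every subgraph $I'$ of a thin graph with $v(I')\ge3$ satisfies $v(I')-2-\alpha(e(I')-1)\ge2\gamma_0$. Let $\gamma>0$ be sufficiently small in terms of $\gamma_0$ and $H$.

Let $I$ be thin, $e\in E(I)$, $J\subseteq E(I)\setminus\{e\}$, and let $f$ be a pair. Let $\mathcal X(I,e,J,f)$ be the set of injections $x:V(I)\to[n]$ with $x(e)=f$ and $x(J)\subseteq G_2$. Give each of them \emph{weight} $n^{2-v(I)}p_2^{-|J|}$.

\begin{claim}\label{cl:ext}
W.h.p.\ $e(G_2)=O(N)$, every set $\mathcal X(I,e,J,f)$ has weight at most $n^\gamma$, and for every pair $g$ its members with $g\in x(J)$ have total weight at most $n^{-\gamma_0}$.
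\end{claim}

\begin{proof}
Fix the images of a vertex set $U_0\supseteq e$, and let $Y$ be the weight of the members extending this choice. Expand $\E Y^j$, adding one injection at a time. The injections that map precisely $U\supseteq U_0$ to vertices already used contribute a factor $O_j(n^{2-|U|}p_2^{1-e(I[U])})$. This is $O_j(1)$, and it is $O_j(n^{-2\gamma_0})$ if $|U_0|\ge3$. Apply Markov's inequality with $j$ large, and a union bound.
\end{proof}

We assume these bounds, and put $\nu_I=n^{v(I)-2}p_2^{e(I)-1}$. Thus each pair $f$ lies in $O(n^\gamma\nu_I)$ copies of $I$ in $G_2+f$, and $O(n^{-\gamma_0}\nu_I)$ of these contain any given second pair.

A \emph{sample} is a random set $S$ containing each edge of $G_2$ independently with probability $\rho=n^{-5\gamma}$. For any fixed $\mathcal X\subseteq\mathcal X(I,e,J,f)$, McDiarmid's inequality gives
\begin{equation}\label{eq:sample}
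\Pr\Big[\big|\rho^{-|J|}\operatorname{weight}\{x\in\mathcal X:x(J)\subseteq S\}-\operatorname{weight}(\mathcal X)\big|>n^{-2\gamma}\Big]\le\exp(-n^{\gamma_0/2}),
\end{equation}
since the squares of the Lipschitz constants sum to $O(\rho^{-2e(H)}n^{\gamma-\gamma_0})$.

\subsection{A colouring with a short description}

Let $\chi$ be a good colouring of $G_1\cup G_2$ with colours in $[n^2]$. Call the edges and subgraphs of $G_2-G_1$ \emph{real}. Whenever we count the possibilities for an object, we mean that it belongs to a family of that size which does not depend on $G_2$ or $\chi$.

Fix an ordering of the copies of $H$ in $K_n$. Let $\psi$ be a colouring of $G_1$ and let $X\subseteq K_n-G_1$. A \emph{run on $X$} starts from $\psi$, with distinct new colours on $X$. Each step picks two edges of the first rainbow copy of $H$ in $G_1\cup X$ and merges their classes. For real $X$, the run is \emph{faithful} if the two edges always have the same colour in $\chi$. As $\chi$ is good, a maximal faithful run leaves no rainbow $H$.

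Let $\ell=\lfloor c\log n\rfloor$, where $c>0$ is so small that $e(H)^{2\ell e(H)+1}\le n^\gamma$.

\begin{claim}\label{cl:psi}
There is a colouring $\psi$ of $G_1$ refining $\chi$, with $e^{O(N)}$ possibilities, such that every faithful run on a non-empty real set $X$ has fewer than $\ell|X|$ steps.
\end{claim}

\begin{proof}
Start with all colours distinct. While some non-empty real $X$ has a faithful run of $\ell|X|$ steps, replace $\psi$ by the restriction of its outcome to $G_1$. The number of classes drops by at least $(\ell-1)|X|$, so the sets used have total size at most $CN/(\ell-1)$. These sets and the choices made in their runs determine $\psi$. Hence there are at most $(3n^2e(H)^{2\ell})^{CN/(\ell-1)}=e^{O(N)}$ possibilities.
\end{proof}

Fix this $\psi$. In the rest of the section, a \emph{class} is a colour class of $\psi$. For a thin $I'\subseteq K_n-G_1$, let $\Lambda_0(I')$ be the set of classes that meet the first rainbow copy of $H$ after some run on $I'$ of fewer than $\ell e(H)$ steps. This set is determined by $\psi$ and $I'$, and has size at most $n^\gamma$.

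A class is \emph{basic} if it has at least $n^\gamma$ edges, or if it belongs to $\Lambda_0(I')$ for at least $n^{3\gamma}\nu_I$ real copies $I'$ of some thin $I$. For a real edge $e$, let $\Lambda(e)$ consist of the non-basic classes that belong to $\Lambda_0(I')$ for at least $n^{-\gamma}\nu_I$ real copies $I'\ni e$ of some thin $I$. Double counting shows that
\begin{equation}\label{eq:sizes}
\begin{gathered}
\text{there are $O(n^{-\gamma}N)$ basic classes,}\qquad |\Lambda(e)|=O(n^{3\gamma}),\\
\text{and each class belongs to $O(n^{4\gamma})$ of the sets $\Lambda(e)$.}
\end{gathered}
\end{equation}

Given a real thin graph $I'$, call an edge \emph{known} if it lies in $I'$, in a basic class, or in a class of $\Lambda(e)$ with $e\in I'$. Take a maximal faithful run on $I'$ among those that pick only known edges. Say that $I'$ is \emph{stuck} if this run leaves a rainbow $H$.

\begin{claim}\label{cl:stuck}
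Every thin $I$ has $O(n^{-\gamma}\nu_IN\log n)$ stuck copies.
\end{claim}

\begin{proof}
For a stuck copy $I'$, let $H(I')$ be the first remaining rainbow copy of $H$. Let $U(I')\subseteq\Lambda_0(I')$ consist of the classes of its unknown edges. No two known edges of $H(I')$ have the same colour in $\chi$, so $1\le|U(I')|\le e(H)$. If $I'$ is a single edge then all classes in $\Lambda_0(I')$ are known, so we may assume that $i=e(I)\ge2$.

Let $X$ be a real set. A maximal faithful run on $X$ enlarges at most $2\ell|X|$ classes. For each stuck $I'\subseteq X$ it makes $H(I')$ non-rainbow, and hence enlarges a class of $U(I')$. So $X$ contains at most $2\ell|X|$ stuck copies with pairwise disjoint sets $U(I')$.

Now let $X$ contain each real edge independently with probability $\tau=n^{-4\gamma}$. Condition on $I'\subseteq X$, for a stuck $I'$. The expected number of stuck $I''\subseteq X$ with $U(I'')\cap U(I')\ne\emptyset$ is
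\[
O\big(n^{3\gamma}\nu_I\tau^i+n^{-\gamma}\nu_I\tau^{i-1}+n^{-\gamma_0}\nu_I\big)=O(n^{3\gamma}\nu_I\tau^i),
\]
where the three terms count copies sharing no edge, one edge, and at least two edges with $I'$. Suppose that there are $y$ stuck copies. By the Caro--Wei bound and Jensen's inequality, the largest family of them in $X$ with disjoint sets $U(I')$ has expected size $\Omega(y/(n^{3\gamma}\nu_I))$. This is at most $2\ell\,\E|X|=O(n^{-4\gamma}N\log n)$, which proves the claim.
\end{proof}

\subsection{Recipes}

Give each pair $f\notin G_1$ a special colour $*_f$, and give the basic classes their colours in $\chi$. A \emph{recipe} $\pi$ at $f$ assigns colours from $[n^2]\cup\{*_f\}$ to at most $n^{4\gamma}$ non-basic classes, so that these classes, the basic classes and $f$ together contain no monochromatic $K_{1,k}$. Let $M(\pi)$ be the set of edges of $G_1$ that receive $*_f$.

Suppose that each pair in a set $X$ carries a recipe. Their \emph{combination} is the finest partition of $G_1\cup X$ that keeps every class together, and keeps together any two edges that have been assigned a common colour. The combination \emph{fails} if, viewed as a colouring, it has a rainbow $H$.

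A real edge $e$ has a natural recipe $\pi_e$: colour the classes of $\Lambda(e)$ as in $\chi$, and rename $\chi(e)$ as $*_e$. A real thin graph $I'\ni e$ \emph{exposes} $e$ if $\chi(e)$ is the colour in $\chi$ of a basic class in $\Lambda_0(I')$, of an edge $e'\in I'-e$, or of a class in $\Lambda(e')$ with $e'\in I'-e$. Let $R$ be the set of real edges that, for each thin $I$, are exposed by fewer than $n^{-\gamma}\nu_I$ copies of $I$.

Suppose that $I'$ is not stuck and exposes none of its edges. Consider two edges picked in a step of its run, with common colour $a$ in $\chi$. If $a=\chi(e)$ for some $e\in I'$, then both are assigned $*_e$; otherwise both are assigned $a$. So the combination of the natural recipes on $I'$ does not fail. By Claim~\ref{cl:stuck},
\begin{equation}\label{eq:fail}
\text{the natural recipes fail on $O(n^{-\gamma}\nu_IN\log n)$ copies of $I$ in $R$.}
\end{equation}

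\begin{claim}\label{cl:many}
For each $\zeta>0$ there are $\beta,K>0$ such that w.h.p.\ the following holds for every $\chi$. Each $T\in\cT$ with at least $\zeta n^h$ copies of $K_h$ contains at least $\beta N$ edges $e\in R$ with $|M(\pi_e)|\le K$.
\end{claim}

\begin{proof}
Put $\mu=n^hp_2^{e(H)}$. For such a graph $T$, Janson's inequality gives $c_1,c_2>0$, depending on $\zeta$, such that $(T-G_1)\cap G(n,p_2/2)$ has fewer than $c_1\mu$ copies of $H$ with probability at most $e^{-c_2N}$. Let $\beta=c_2/4$. Keeping each edge of $G_2$ with probability $1/2$ removes any given set of at most $4\beta N$ edges with probability at least $2^{-c_2N}$. Since $|\cT|2^{c_2N}e^{-c_2N}=o(1)$, w.h.p.\ for all such $T$,
\begin{equation}\label{eq:jan}
\text{deleting at most $4\beta N$ edges leaves at least $c_1\mu$ real copies of $H$ in $T$.}
\end{equation}

We next show that the colours of nearly all other real edges can be predicted. By choosing edges with probability $K^{-1/2}$, we find $S_1\subseteq G_1$ of size $O(N/\sqrt K)$ that meets $M(\pi_e)$ for all but $O(e^{-\sqrt K}N)$ of the real edges with $|M(\pi_e)|>K$. Record the colours of the basic classes and of the classes meeting $S_1$. Let $S_2$ be the set of real edges in a sample. For each $e'\in S_2$, record the set of colours of $e'$ and of the classes in $\Lambda(e')$.

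Let $f\notin G_1$, and let $I'\ni f$ be thin with $I'-f\subseteq S_2$. Say that $I'$ \emph{shows} the recorded colours of the classes in $\Lambda_0(I')$, and the colours recorded for the edges of $I'-f$. Let $L(f)$ be the set of colours shown by at least $\frac12\rho^{e(I)-1}n^{-\gamma}\nu_I$ such copies of some $I$. By Claim~\ref{cl:ext} and \eqref{eq:sizes}, we have $|L(f)|\le n^{\gamma'}$, where $\gamma'=6\gamma e(H)$. By \eqref{eq:sample}, we can choose $S_2$ of size $O(\rho N)$ so that $\chi(e)\in L(e)$ for every real $e$ with $e\notin R$ or $M(\pi_e)\cap S_1\ne\emptyset$. The lists are determined by $\psi$ and the recorded data, so there are $e^{O(N)}n^{O(N/\sqrt K)}$ possibilities for $L$.

If a colour occurs in at least $n^{1-2\gamma'}$ lists at a vertex, remove it from all lists at that vertex. At most $kn^{1+3\gamma'}=o(N)$ real edges lose their own colour. Say that a copy of $H$ \emph{clashes} if two of its edges now have intersecting lists. A given list meets at most $n^{1-\gamma'}$ lists at any vertex, so $O(n^{h-\gamma'})$ copies of $H$ in $K_n-G_1$ clash.

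We apply the deletion method of R\"odl and Ruci\'nski~\cite{RR}. Fix $L$ and let $j=\lfloor\beta N/e(H)\rfloor$. Suppose that every deletion of at most $\beta N$ edges leaves at least $c_1\mu$ real clashing copies. Then there are at least $(c_1\mu)^j$ sequences of $j$ edge-disjoint real clashing copies, whereas the expected number is at most $O(n^{-\gamma'}\mu)^j$. This has probability $n^{-\Omega(N)}$, with a constant independent of $K$. So for $K$ large, w.h.p.\ it happens for no $L$.

Suppose that the claim fails for $T$. For $K$ large, all but at most $3\beta N$ real edges $e\in T$ have $\chi(e)\in L(e)$. Delete the exceptions, and at most $\beta N$ further edges so that fewer than $c_1\mu$ clashing copies remain. By \eqref{eq:jan}, some remaining copy of $H$ in $T$ does not clash. It is rainbow in $\chi$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ins}}

We replace real edges by dense sets of pairs, one edge of $B$ at a time. This is in the spirit of the densification argument of Conlon, Fox and Zhao~\cite{CFZ}.

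\begin{proof}[Proof of Lemma~\ref{lem:ins}]
Take $K(\zeta)$ and $\beta(\zeta)$ from Claim~\ref{cl:many}. The \emph{tokens} of a recipe are the classes that it colours, together with all $(a,z)$ such that $z$ is a vertex of a class to which it gives the colour $a\in[n^2]$. A recipe has at most $3n^{5\gamma}$ tokens. By \eqref{eq:sizes}, and because $\chi$ has no monochromatic $K_{1,k}$, each token belongs to $O(n^{4\gamma})$ natural recipes.

We construct $\Gamma_1,\dots,\Gamma_r$ in turn, with a recipe at each pair of each $\Gamma_j$. For a thin $I\subseteq B$, a \emph{$j$-embedding} is an injection $V(I)\to[n]$ that maps each $e_i\in I$ into $\Gamma_i$ if $i\le j$, and into $R$ if $i>j$. It fails if the combination of the corresponding recipes fails, where we use natural recipes for $i>j$. Put $\xi_0=n^{-\gamma/2}$ and $\xi_j=\xi_{j-1}^{1/3}$. We maintain that
\begin{equation}\label{eq:inv}
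\text{each thin $I\subseteq B$ has at most $\xi_jn^{v(I)}p_2^{|\{i>j\,:\,e_i\in I\}|}$ failing $j$-embeddings.}
\end{equation}
For $j=0$ this follows from \eqref{eq:fail}.

Let $j\ge1$, and let $\pi$ be a recipe at $f$. For each thin $I\subseteq B$ containing $e_j$, consider the injections that map $e_j$ to $f$, map the other edges as a $j$-embedding does, and fail when $\pi$ is used at $f$. Weight them as members of $\mathcal X(I,e_j,\{e_i\in I:i>j\},f)$, and let $w(f,\pi)$ be the total weight over all $I$. By induction, $\sum_{e\in R}w(e,\pi_e)=O(\xi_{j-1}N)$. Hence $w(e,\pi_e)\le\xi_{j-1}^{1/2}$ for all but $o(N)$ edges $e\in R$.

There are $\exp(O(n^{4\gamma}\log n))$ choices of $(f,\pi)$. So by \eqref{eq:sample}, some sample of size $O(\rho N)$ gives estimates $\tilde w$ with $|\tilde w-w|\le\xi_{j-1}^{1/2}$ for all of them. Go through the pairs $f\notin G_1$ in a fixed order. Add $f$ to $\Gamma_j$ if it has a recipe $\pi$ such that
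\begin{itemize}
\item $|M(\pi)|\le K(\zeta_j)$ and $\tilde w(f,\pi)\le2\xi_{j-1}^{1/2}$, and
\item each token of $\pi$ has so far been used fewer than $n^{1-6\gamma}$ times in $\Gamma_j$.
\end{itemize}
Use the first such recipe in a fixed order, and put $M_j(f)=M(\pi)$. Then (a) holds, and so does \eqref{eq:inv}, since $3\xi_{j-1}^{1/2}\le\xi_j$.

For (b), only $O(n^{1+11\gamma})$ tokens reach their limit, and these belong to $O(n^{1+15\gamma})=o(N)$ natural recipes. So Claim~\ref{cl:many} gives $e(T\cap\Gamma_j\cap G_2)\ge\beta N/2$, where $\beta=\beta(\zeta_j)$. The graph $\Gamma_j$ is determined by $\psi$, the basic classes with their colours, and the sampled edges of $R$ with their recipes. It therefore has $e^{O(N)}$ possibilities, with a constant independent of $\zeta_1,\dots,\zeta_r$. A fixed graph with fewer than $dn^2$ edges contains at least $\beta N/2$ edges of $G_2$ with probability at most $O(d/\beta)^{\beta N/2}$. For $d=d(\zeta_j)$ small, a union bound over $T$ and $\Gamma_j$ proves (b).

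For (c), each chosen recipe shares a token with $O(n^{1-\gamma})$ others. By this and \eqref{eq:inv}, for all but $o(n^b)$ of the injections $x$, the $r$ recipes have disjoint sets of tokens and no thin subgraph of $B_x$ fails. Take their combination. Each class is assigned at most one colour, and at each vertex each colour is used by at most one recipe. So there is no monochromatic $K_{1,k}$, and the special colours give the required colour classes. Finally, a copy $H'$ of $H$ either has $m_2(H'\cap B_x)=m$ or lies in $G_1\cup I'$ for a thin $I'\subseteq B_x$. In the second case it is not rainbow.
\end{proof}

\section{Reduction to the colouring statement}\label{sec:red}

\subsection{Consequences of a threshold that is not sharp}

\begin{theorem}[{Friedgut~\cite[Theorems 1.1 and 1.2]{Fri}}]\label{thm:fri}
For all $C,\delta,\eta>0$ there is $L$ such that the following holds. Let $\cA$ be an increasing, isomorphism-invariant family of graphs on $[n]$, and let $\mu(p)=\Pr[G(n,p)\in\cA]$. Suppose that $p\mu'(p)\le C$ and $\delta<\mu(p)<1-\delta$.
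\begin{itemize}
\item[(i)] There is a family $\mathcal B$ of balanced graphs with at most $L$ edges such that the events `$G(n,p)\in\cA$' and `$G(n,p)$ contains a member of $\mathcal B$' differ with probability at most $\eta$.
\item[(ii)] There is a balanced graph $B$ with at most $L$ edges, whose expected number of copies in $G(n,p)$ lies in $[1/L,L]$, such that $\Pr[G(n,p)\cup B_x\in\cA]\ge1-\eta$ for every injection $x$.
\end{itemize}
\end{theorem}

Let $\cA$ consist of the graphs with no good colouring. Throughout this section, suppose that $n^{-\alpha}$ is a coarse threshold for $\cA$ and that there is no sharp threshold. By the mean value theorem there are $\eps,\delta_0>0$ with $1/\eps\in\mathbb N$ and, for infinitely many $n$, a value $p=\Theta(n^{-\alpha})$ such that
\[
p\mu'(p)=O(1),\qquad 3\delta_0\le\mu(p)\le\mu((1+2\eps)p)\le1-3\delta_0 .
\]
We work along this sequence, passing to subsequences to fix objects of bounded size.

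Give the pairs independent Poisson processes on $[0,\infty)$ of rate $-\log(1-p)$. Let $G^S$ be the graph of pairs with a point in $S$, and put
\[
G_0=G^{[0,1]}\sim G(n,p),\qquad G_1=G^{[0,1+\eps]},\qquad G_2=G^{(1+\eps,1+2\eps]}.
\]
Let $\cN$ be the event $G_1\cup G_2\notin\cA$, so that $\Pr[\cN]\ge3\delta_0$. Given $B$, let $\cR_x$ be the event $G_0\cup B_x\in\cA$. By Theorem~\ref{thm:fri}(ii), there is a balanced graph $B$ with $m(B)=m$ and
\begin{equation}\label{eq:boost}
\Pr[\cR_x\cap\cN]\ge2\delta_0 .
\end{equation}

In what follows, $B$ may be any balanced graph with $m(B)=m$. It has $b$ vertices and edges $e_1,\dots,e_r$. The number $X_B$ of its copies in $G_0$ satisfies $\E X_B=\Theta(1)$ and $\E X_B^2=O(1)$. So for any isomorphism-invariant family $\mathcal D$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cont}
\Pr[G_0\cup B_x\in\mathcal D]=\E[X_B1_{G_0\in\mathcal D}]/\E X_B=O\big(\Pr[G_0\in\mathcal D]^{1/2}\big).
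\end{equation}

Put $\phi(F)=|V(F)\setminus V(B)|-\alpha e(F)$. When $x$ is given, we use the same notation for subgraphs of $K_n$, with $B_x$ in place of $B$. An \emph{extension} is a graph $F$ with $V(F)\supseteq V(B)$ such that $\phi(F)=0$ and $\phi(F')\ge0$ for all $F'\subseteq F$. Given a finite family $\cF$ of extensions, a \emph{certificate at $x$} is an embedding of a member of $\cF$ in $K_n$ that extends $x$. Let $\cE_x$ be the event that $G_0$ contains a certificate at $x$.

\begin{lemma}\label{lem:app}
For every $\eta>0$ there is a finite family $\cF$ of extensions with $\Pr[\cE_x\triangle\cR_x]\le\eta$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:fri}(i) with a sufficiently small error. Each $Q\in\mathcal B$ has $e(Q)\ge mv(Q)$, as otherwise $G_0$ contains $Q$ w.h.p. Let $\cF$ consist of the extensions $F$ with at most $L$ edges for which $F\cup B$ contains a member of $\mathcal B$.

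If $G_0\cup B_x$ contains $Q\in\mathcal B$, then $\phi(Q-E(B_x))\le0$, because $m(B)=m$. By the first moment method, w.h.p.\ no subgraph of $G_0$ with at most $L$ edges has $\phi<0$. So, up to probability $o(1)$, the event $\cE_x$ says that $G_0\cup B_x$ contains a member of $\mathcal B$. Now use \eqref{eq:cont}.
\end{proof}

For a set $D$ of pairs, define
\[
\Phi_x(D)=\Pr[\,G_0-D\text{ contains a certificate at }x\mid G_1\,].
\]
It is essential that the constants in the next three results do not depend on $\cF$.

\begin{lemma}\label{lem:cl}
For every $\delta>0$ there is $\sigma_0>0$ such that the following holds for every fixed $\cF$ with $\Pr[\cE_x\cap\cN]\ge\delta$, and $n$ large. With probability at least $\sigma_0$, the event $\cN$ holds and, for all $K_h$-free graphs $P_1,\dots,P_r$ on $[n]$,
\[
\sum_{x\in W_0}\Phi_x(\emptyset)\ge\sigma_0n^b,
\]
where $W_0$ is the set of injections whose image is independent in every $P_j$.
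\end{lemma}

\begin{proof}
By Ramsey's theorem there is $t=t(b,h,r)$ such that every $t$-set contains a $b$-set independent in every $P_j$. Call a $t$-set $U$ \emph{full} if $\cE_x$ holds for all $x:V(B)\to U$.

Fix $U$, and condition on the processes of the pairs disjoint from $U$. The events $\cE_x$ with $x:V(B)\to U$ are increasing, and by symmetry they have the same conditional probability $\xi$. By Harris's inequality, $U$ is full with conditional probability at least $\xi^{t^b}$.

The conditioning almost determines $\cN$. Indeed, an increasing graph property has derivative $O(n/\sqrt p)$ at edge probabilities of order $p$. By Russo's formula and symmetry, each pair is pivotal for $\cN$ with probability $O(1/(n\sqrt p))$. So resampling the at most $tn$ pairs meeting $U$ changes $\cN$ with probability $O(\sqrt p)$. It follows that $\E[\xi1_\cN]\ge\delta-o(1)$ and
\[
\Pr[U\text{ is full and }\cN\text{ holds}]\ge\E[\xi^{t^b}1_\cN]-o(1)\ge\delta^{t^b}-o(1).
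\]
Let $Y$ be the expected proportion of full $t$-sets given $G_1$, and let $a=\delta^{t^b}/3$. As $G_2$ is independent of $(G_0,G_1)$, we have $\E[Y1_\cN]\ge2a$. Hence, with probability at least $a$, both $\cN$ and $Y\ge a$ hold. Averaging over $t$-sets gives the lemma with $\sigma_0=a/(2\binom tb)$.
\end{proof}

\subsection{Deleting a bounded number of edges}

Fix an edge $uv$ of $B$ and an injection $y:V(B)\setminus\{u,v\}\to[n]$. A \emph{test over $y$} consists of a set $W$ of injections $V(B)\to[n]$ extending $y$, and a set $D(x)$ of pairs for each $x\in W$.

\begin{lemma}\label{lem:rob}
For every $s\in\mathbb N$ there is $q=q(s)$ such that the following holds for every fixed $\cF$. Let $\mathcal W$ be a non-random family of at most $\exp(n\log^2n)$ tests over $y$. Then w.h.p.\ there is a set $Z\subseteq G_1$ of at most $n\log n$ edges, determined by $G_1$, such that every $(W,D)\in\mathcal W$ satisfies
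\[
\frac1{n^2}\sum_{x\in W}\Phi^*_x\ge\frac1q\Big(\frac1{n^2}\sum_{x\in W}\Phi_x(D(x))\Big)^q-o(1),
\quad\text{where}\quad
\Phi^*_x=\min_{\substack{D'\subseteq G_1-Z\\|D'|\le s}}\Phi_x(D(x)\cup D').
\]
The error terms are uniform in $y$, in $\mathcal W$ and in the test.
\end{lemma}

\begin{proof}
For $F'\subseteq F\in\cF$, put $\phi^*(F')=\phi(F')+|V(F')\cap\{u,v\}|$, so that $\phi^*(F)=2$. An edge of $F$ is \emph{rare} if it lies in some $F'$ with $\phi^*(F')\le1$, and \emph{common} otherwise. Let $Z$ be the union of the images in $G_1$ of all such $F'$, under embeddings that agree with $y$. Then $\E|Z|=O(n)$.

For a graph $\Gamma$, let $\lambda_\Gamma(g)$ count the certificates in $\Gamma$ that extend $y$ and use $g$ as a common edge. Two certificates sharing a common edge intersect in a graph with $\phi^*>1$, so their union has $\phi^*<3$. Let $G_1'$ be an independent copy of $G_1$. Then for some $\theta=\theta(\cF)>0$,
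\[
\E\sum_g\lambda_{G_1\cup G_1'}(g)^2=O(n^{3-2\theta}).
\]
Call $\Gamma$ \emph{even} if $\sum_g\lambda_\Gamma(g)^2\le n^{3-\theta}$. Call a set $Y$ of pairs \emph{tame} if $|Y|\le n\log n$ and $Y\cup G_1'$ is even with probability at least $1-n^{-\theta/2}$. By Markov's inequality, w.h.p.\ $G_1$ is even and every subset of $Z$ is tame.

Let $w=\lceil2m\rceil$. W.h.p.\ no pair has more than $w$ points in $[0,1+\eps]$. Split this interval into parts of length $\eps/(sw)$. Let $\mathcal S$ be the family of unions of parts with total length $1$, and put $q=|\mathcal S|$. Then any $s$ edges are all absent from $G^S$ for some $S\in\mathcal S$.

Fix a tame set $Y$ and a test $(W,D)$. Let $A(x,S)$ be the event that some certificate at $x$ avoids $D(x)$, has its rare edges in $Y$, and has its common edges in $G^S$. Define
\[
X=|\{x\in W:A(x,[0,1])\}|,\qquad X^*=|\{x\in W:A(x,S)\text{ for all }S\in\mathcal S\}|.
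\]
For each $x$, these $q$ events are increasing and equally likely. The inequalities of Harris and Jensen give $\E X^*/n^2\ge(\E X/n^2)^q$.

If $Y\cup G_1$ is even, then changing the processes on a set $A$ of pairs decreases $X$ by at most $\sum_{g\in A}\lambda_{Y\cup G_1}(g)$, and the squares of these weights sum to at most $n^{3-\theta}$. So Talagrand's convex distance inequality~\cite{Tal} gives, for every $a$,
\[
\Pr[X\le a]\cdot\Pr\big[X\ge a+n^2/\log n,\ Y\cup G_1\text{ is even}\big]\le\exp\big(-n^{1+\theta}/(4\log^2n)\big).
\]
The same holds for $X^*$. Apply this on both sides of a median, using that $Y$ is tame and $0\le X,X^*\le n^2$. Outside an event of probability $\exp(-n^{1+\theta/2})$, either $Y\cup G_1$ is not even or both variables are within $o(n^2)$ of their means. There are $\exp(O(n\log^2n))$ choices of $Y$ and the test. Hence w.h.p., for $Y=Z\cap G_0$ and all tests in $\mathcal W$,
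\begin{equation}\label{eq:XX}
X^*/n^2\ge(X/n^2)^q-o(1).
\end{equation}

For this $Y$, the variable $X$ counts exactly those $x\in W$ with a certificate in $G_0-D(x)$. Put $\tilde G^S=(G_0\cap Z)\cup(G^S-Z)$. Given $G_1$, this has the same distribution as $G_0$. By Cauchy--Schwarz, $\sum_{g\in Z}\lambda_{G_1}(g)=o(n^2)$. So all but $o(n^2)$ of the $x$ counted by $X^*$ have a certificate in $\tilde G^S-D(x)$ for every $S$.

Let $D'(x)$ attain the minimum defining $\Phi_x^*$; it is determined by $G_1$. Some $\tilde G^S$ avoids $D'(x)$, so
\[
X^*-o(n^2)\le\sum_{S\in\mathcal S}\big|\{x\in W:\tilde G^S-D(x)-D'(x)\text{ contains a certificate at }x\}\big|.
\]
W.h.p.\ $G_1$ is such that this and \eqref{eq:XX} hold with conditional probability $1-o(1)$. Take expectations given $G_1$ and apply Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

\begin{proposition}\label{prop}
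For every $\delta>0$ there are $\sigma,s>0$ such that the following holds for every fixed $\cF$ with $\Pr[\cE_x\cap\cN]\ge\delta$, and $n$ large. With probability at least $\sigma$, there are a set $W$ of injections and sets $D(x)$ of at most $s$ edges such that
\begin{itemize}
\item[(i)] $\sum_{x\in W}\Phi_x(D(x))\ge\sigma n^b$;
\item[(ii)] for $x\in W$, every colouring of $B_x$ with no monochromatic $K_{1,k}$ extends to such a colouring of $(G_1-D(x))\cup B_x$ in which every rainbow copy $H'$ of $H$ has $m_2(H'\cap B_x)=m$.
\end{itemize}
\end{proposition}

\begin{proof}
We use a standard consequence of the regularity and counting lemmas. For each $\tau>0$ there is $\zeta(\tau)>0$ such that every graph $Q$ on $[n]$ with fewer than $\zeta(\tau)n^h$ copies of $K_h$ satisfies $e(Q-P)\le\tau n^2$, for some blow-up $P$ of a $K_h$-free graph on $O_\tau(1)$ vertices.

Take $\sigma_0$ from Lemma~\ref{lem:cl}. Using Lemmas~\ref{lem:ins} and~\ref{lem:rob}, define for $j=1,\dots,r$ in turn
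\begin{gather*}
s_j=k\Big(b+2\sum_{i<j}K_i\Big),\qquad \tau_j=\frac{\sigma_{j-1}^{q(s_j)}}{10q(s_j)},\qquad \zeta_j=\zeta(\tau_j),\\
K_j=\lceil K(\zeta_j)\rceil,\qquad d_j=d(\zeta_j),\qquad \sigma_j=\tau_j^3d_j.
\end{gather*}

\emph{The tests.} Consider arbitrary blow-ups $P_j$ as above, arbitrary graphs $\Gamma_j$, and arbitrary sets $M_j(f)$ of at most $K_j$ pairs. Define $W_0$ as in Lemma~\ref{lem:cl}, and put $W_j=\{x\in W_{j-1}:x(e_j)\in\Gamma_j\}$. Let $D_0(x)=\emptyset$. For $x\in W_j$, obtain $D_j(x)$ from $D_{j-1}(x)$ by adding the edges of $M_j(x(e_j))$ that share a vertex with $B_x$ or with some $M_i(x(e_i))$, $i<j$.

For an injection $y$ of $V(B)\setminus e_j$, restricting $(W_{j-1},D_{j-1})$ to the injections extending $y$ gives a test. It is determined by $P_1,\dots,P_r$ and the data on the $O(n)$ pairs meeting the image of $y$. So the family $\mathcal W_{j,y}$ of all tests that can arise has size $n^{O(n)}$.

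Apply Lemma~\ref{lem:rob} to $\mathcal W_{j,y}$ and $s_j$. W.h.p.\ its conclusion holds, with a set $Z_{j,y}$, for all but $o(n^{b-2})$ choices of $(j,y)$. We disregard the other choices. For each remaining $(j,y)$ and each $(W,D)\in\mathcal W_{j,y}$, form the graph $\{x(e_j):x\in W,\ \Phi_x^*\ge\tau_j\}$. Let $\cT_0$ be the family of these graphs, and $\cT$ the family of unions of at most $\log n$ of them. Then $\cT$ is determined by $G_1$, and $|\cT|\le\exp(n\log^4n)$.

Thus, with probability at least $\sigma_0/2$, the above holds together with the conclusions of Lemmas~\ref{lem:cl} and~\ref{lem:ins}. Fix such an outcome, and take $\Gamma_j$ and $M_j$ from Lemma~\ref{lem:ins}.

\emph{The graphs $P_j$.} Start with $Q_j=\emptyset$. While some $T\in\cT_0$ has $e(T-Q_j)\ge\tau_jn^2$ and $e(T\cap\Gamma_j)<\tau_jd_jn^2$, add $T$ to $Q_j$. This happens at most $1/\tau_j$ times, so $Q_j\in\cT$ and $e(Q_j\cap\Gamma_j)<d_jn^2$. By Lemma~\ref{lem:ins}(b), $Q_j$ has fewer than $\zeta_jn^h$ copies of $K_h$. Choose a $K_h$-free blow-up $P_j$ with $e(Q_j-P_j)\le\tau_jn^2$. Then for $T\in\cT_0$,
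\begin{equation}\label{eq:dense}
T\cap P_j=\emptyset\ \text{ and }\ e(T)\ge2\tau_jn^2\quad\Longrightarrow\quad e(T\cap\Gamma_j)\ge\tau_jd_jn^2 .
\end{equation}

\emph{The induction.} With these choices, we claim that $\sum_{x\in W_j}\Phi_x(D_j(x))\ge\sigma_jn^b$ for all $j$. For $j=0$ this is Lemma~\ref{lem:cl}. Assume it for $j-1$. Lemma~\ref{lem:rob} and Jensen's inequality give $\sum_{x\in W_{j-1}}\Phi^*_x\ge9\tau_jn^b$. So at least $8\tau_jn^b$ of these $x$ have $\Phi_x^*\ge\tau_j$, and at least $4\tau_jn^{b-2}$ maps $y$ extend to at least $4\tau_jn^2$ such $x$.

Fix one of these $y$. By \eqref{eq:dense}, at least $\tau_jd_jn^2$ of those $x$ lie in $W_j$. By Lemma~\ref{lem:ins}(a), the set $M_j(x(e_j))$ avoids $Z_{j,y}$ for all but $o(n^2)$ of them, and $|D_j(x)\setminus D_{j-1}(x)|\le s_j$. For these $x$ we have $\Phi_x(D_j(x))\ge\Phi_x^*\ge\tau_j$. Summing over $y$ proves the claim.

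Finally, let $W$ be the set of $x\in W_r$ satisfying Lemma~\ref{lem:ins}(c). Put $D=D_r$, $s=\sum_js_j$ and $\sigma=\min(\sigma_0,\sigma_r)/2$. Then (i) holds. The graphs $M_j(x(e_j))-D(x)$ are vertex-disjoint from each other and from $B_x$. So in the colouring from Lemma~\ref{lem:ins}(c), we may merge the colours of the edges of $B_x$ according to the given colouring without creating a monochromatic $K_{1,k}$. This proves (ii).
\end{proof}

Given $G_1$, each of its edges is absent from $G_0$ independently with probability at least $\eps/3$. Therefore
\begin{equation}\label{eq:end}
(G_1-D)\cup B_x\notin\cA\quad\Longrightarrow\quad\Pr[\cE_x\setminus\cR_x\mid G_1]\ge(\eps/3)^{|D|}\Phi_x(D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Suppose that there is no sharp threshold, and take $B$ as in \eqref{eq:boost}. Take $\sigma$ and $s$ from Proposition~\ref{prop} with $\delta=\delta_0$. Then take $\cF$ from Lemma~\ref{lem:app} with $\eta<\min(\delta_0,\sigma^2(\eps/3)^s)$, so that the proposition applies. Extending the colouring of $B$ given by the hypothesis shows that $(G_1-D(x))\cup B_x\notin\cA$ for all $x\in W$. Averaging \eqref{eq:end} over $x$ and $G_1$ gives $\eta\ge\sigma^2(\eps/3)^s$, a contradiction.
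\end{proof}

\section{Constrained Ramsey and anti-Ramsey}\label{sec:col}

\subsection{Proof of the colouring statement}

Nenadov, Person, \v Skori\'c and Steger~\cite[Lemma 26]{NPSS} proved a colouring statement for a single strictly 2-balanced graph; see also~\cite{BHHLM} for $C_4$. We need one colouring that handles all such graphs of a given $2$-density. We use three known facts.
\begin{itemize}
\item By Petersen's $2$-factor theorem, a graph of maximum degree $d$ has a colouring with $\lceil d/2\rceil$ colours and no monochromatic $K_{1,3}$.
\item If $m(B)\le d\in\mathbb N$, then $B$ has an orientation with out-degrees at most $d$~\cite{Hak}. Colour the out-edges at each vertex in pairs, using new colours each time. In this \emph{pairing colouring}, every rainbow subgraph $J$ has $e(J)\le\lceil d/2\rceil v(J)$.
\item If $m(B)\le2+d/(d+3)$, then $B$ decomposes into three pseudoforests, one of which has maximum degree at most $d$~\cite{FLSY}.
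\end{itemize}

\begin{lemma}\label{lem:col}
Let $m>1$ and $m(B)\le m$. Then $B$ has a colouring with no monochromatic $K_{1,3}$ and no rainbow strictly $2$-balanced graph $J\ne K_3$ with $d_2(J)=m$. If $m=2$, then $B$ also has a colouring with no monochromatic $K_{1,4}$ and no rainbow cycle.
\end{lemma}

\begin{proof}
Let $a=\lfloor m\rfloor$, and write $v=v(J)\ge4$ and $e=e(J)=m(v-2)+1$. As $J$ is strictly $2$-balanced, its minimum degree exceeds $m$, and so is at least $a+1$.

\emph{Case 1: $m\le a+1/2$.} If $B$ has a vertex of degree at most $2a$, colour the rest of $B$ by induction. Colour the edges at this vertex with $a$ new colours, each used at most twice. No rainbow $J$ contains the vertex. Otherwise $B$ is $(2a+1)$-regular, and $a+1<e$ colours suffice.

\emph{Case 2: $m>a+1/2$.} In the pairing colouring, a rainbow $J$ has $e\le\lceil(a+1)/2\rceil v$. Since $m\le(v+1)/2$, we also have $e\ge(m-1)v>(a-1/2)v$. This excludes $a\ge3$. If $a=1$ then $e\le v$, so $m\le3/2$, a contradiction. If $a=2$, then $e\le2v$ and $5/2<m<3$ force $(v,e)\in\{(5,9),(6,12),(7,14)\}$. So we are done unless $m\in\{8/3,11/4,13/5\}$.

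For these values, decompose $B$ into three pseudoforests, with $d=6$ if $m\le8/3$ and $d=9$ if $m=11/4$. Use $\lceil d/2\rceil$ colours on the one of bounded degree, and the pairing colouring on the union of the other two. If $m\le8/3$, a rainbow $J$ has $v\ge5$ and $e\le v+3$. If $m=11/4$, it has $v\ge6$ and $e\le v+5$. Either way $d_2(J)\le5/2$, a contradiction.

For the last statement, if some vertex has degree at most $3$, use induction and give its edges one new colour. Otherwise $B$ is $4$-regular, and two colours suffice.
\end{proof}

\subsection{Threshold when $k=3$ and $m_2(H)=2$}

Here $B$ may force a rainbow triangle~\cite{BHHLM}, so Theorem~\ref{thm:red} need not apply. We enlarge $B$ so that its rainbow triangles do no harm.

\begin{lemma}\label{lem:tri}
If $m_2(H)=2$ and $H$ is not exceptional, then the constrained Ramsey property for $(K_{1,3},H)$ has a sharp threshold.
\end{lemma}

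Call a graph $J$ \emph{tight} if $m_2(J)\le2$ and $e(J)=2v(J)-3$. In a graph with $m_2\le2$, any $v\ge2$ vertices span at most $2v-3$ edges. So two tight subgraphs with a common edge have a tight union.

Let $I\subsetneq J$ be tight, with no tight graph strictly between them. We call $Y=E(J)\setminus E(I)$ a \emph{layer}. If $B'\cap J=I$, we say that $B'\cup J$ arises from $B'$ by adding this layer. By minimality,
\begin{equation}\label{eq:layer}
\text{if $\emptyset\ne Y'\subseteq Y$ and $Y'$ covers at most $|Y'|/2$ vertices outside $I$, then $Y'=Y$.}
\end{equation}

\begin{claim}\label{cl:layer}
When a layer $Y$ is added to $B'$, it can be coloured with new colours, each used at most twice, so that every rainbow tight subgraph on at least three vertices lies in $B'$.
\end{claim}

\begin{proof}
Let $A$ be a tight subgraph not contained in $B'$. If $A$ has at least two vertices in $B'$, then it has at least two new edges per new vertex, so $A\supseteq Y$ by \eqref{eq:layer}. Otherwise $A\subseteq Y$. So it suffices to make $Y$, and its tight subgraphs on at least three vertices, non-rainbow.

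Use induction on $|Y|$. The maximal tight subgraphs of $Y$ are edge-disjoint, and each arises from an edge by adding smaller layers. Colour them separately. If $Y$ is still rainbow, merge two colours, which is possible as $|Y|\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
Suppose not. By Theorem~\ref{thm:old}, the setting of Section~\ref{sec:red} applies. Let $B^*$ be the graph in \eqref{eq:boost}, so that $e(B^*)=2v(B^*)$. In a graph containing $B^*$, call a subgraph \emph{dangerous} if it is tight, has at most $h$ vertices and contains a triangle of $B^*$.

The expected number of dangerous subgraphs of $G_0\cup B^*_x$ is $O(1)$. By this and \eqref{eq:cont}, there is a fixed $B\supseteq B^*$ with $m(B)\le2$ such that, with probability $\Omega(1)$, the event in \eqref{eq:boost} holds and the union of $B_x^*$ with the dangerous subgraphs is a copy of $B$ extending $x$.

Add the dangerous subgraphs to $B^*$ one at a time. Each adds at least two edges per new vertex, with equality only if it meets the previous union in a tight graph. As $m(B)\le2$, equality always holds. So $B$ is balanced, $m(B)=2$, and $B$ arises from $B^*$ by adding layers. Use the pairing colouring on $B^*$ and Claim~\ref{cl:layer} on the layers. This gives a colouring $\chi_B$ of $B$ with no monochromatic $K_{1,3}$, in which the only rainbow tight subgraphs on at least three vertices are triangles of $B^*$.

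From now on we work with $B$. Call a graph containing $B$ \emph{closed} if all its dangerous subgraphs lie in $B$. Take a union bound over the placements of $B$ extending a given copy of $B^*$. Since $n^{v(B)-v(B^*)}p^{e(B)-e(B^*)}=O(1)$ and $\cN$ is decreasing, we obtain $\delta>0$ with
\[
\Pr[\cR_x\cap\cN\text{ holds and }G_0\cup B_x\text{ is closed}]\ge2\delta.
\]
Take $\sigma$ and $s$ from Proposition~\ref{prop}. Choose $s'$ such that $G_1\cup B_x$ has more than $s'$ dangerous subgraphs with probability at most $\sigma^2/4$. Apply Lemma~\ref{lem:app} with $\eta<\min(\delta,\frac12\sigma^2(\eps/3)^{s+s'})$, and keep only those $F\in\cF$ for which $F\cup B$ is closed. Then $\Pr[\cE_x\cap\cN]\ge\delta$ and $\Pr[\cE_x\setminus\cR_x]\le\eta$.

Call $x$ \emph{typical} if $G_1\cup B_x$ has at most $s'$ dangerous subgraphs, and no subgraph of $G_1$ with at most $2h+\max_{F\in\cF}e(F)$ edges has $\phi<0$. This fails with probability at most $\sigma^2/2$.

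Let $x$ be typical, and let $J\not\subseteq B_x$ be dangerous. As $\phi(J-E(B_x))\ge0$, the graph $J\cap B_x$ is tight. So $J$ contains a layer $Y$ over it, and $\phi(Y)=0$. For every certificate $F$ at $x$ in $G_1$,
\[
\phi(F\cap Y)\le\phi(F)+\phi(Y)-\phi(F\cup Y)\le0.
\]
By \eqref{eq:layer}, $F$ contains all or none of the edges of $Y$. It contains none, as $F\cup B_x$ is closed. Taking one edge from each such $Y$ gives a set $D'(x)$ of at most $s'$ edges, which meets every dangerous $J\not\subseteq B_x$ and meets no certificate at $x$ in $G_1$.

Now apply Proposition~\ref{prop}, let $x\in W$ be typical, and extend $\chi_B$ as in (ii). A rainbow copy of $H$ contains a rainbow tight subgraph of $B_x$ on at least three vertices, which must be a triangle of $B_x^*$. As $H$ is not exceptional, the copy contains a dangerous graph on at least four vertices. That graph is rainbow, so it is not contained in $B_x$, and it meets $D'(x)$.

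Hence $(G_1-D(x)-D'(x))\cup B_x\notin\cA$, while $\Phi_x(D(x)\cup D'(x))=\Phi_x(D(x))$. Averaging \eqref{eq:end} gives $\eta\ge\frac12\sigma^2(\eps/3)^{s+s'}$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:anti}}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
The order of the threshold is given by Theorem~\ref{thm:old}. If $k=3$ and $m=2$, apply Lemma~\ref{lem:tri}. Otherwise, note that every $J\subseteq H$ with $m_2(J)=m$ contains a strictly $2$-balanced graph of $2$-density $m$. So Lemma~\ref{lem:col} verifies the hypothesis of Theorem~\ref{thm:red}.

The only exceptional $2$-balanced graph is $K_3$, and by Theorem~\ref{thm:old} the threshold for $(K_{1,3},K_3)$ is not sharp. This gives the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
By \cite[Theorem 1.3]{Kup}, the threshold has order $n^{-1/m_2(H)}$. By \cite[Theorem 1.4]{Kup}, every graph $B$ with $m(B)\ge18$ has a proper colouring whose rainbow subgraphs all have $2$-density less than $m(B)$. Apply Theorem~\ref{thm:red} with $k=2$.
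\end{proof}

\section{Concluding remarks}\label{sec:end}

Table~\ref{tab} summarises our results for graphs $H$ that are not forests.

\begin{table}[ht]
\centering
\begin{tabular}{llll}\toprule
$k$ & $H$ & Threshold of order $n^{-1/m_2(H)}$ & Reference\\\midrule
$\ge4$ & any & sharp & Theorem~\ref{thm:main}\\
$3$ & not exceptional & sharp & Theorem~\ref{thm:main}\\
$3$ & $K_3$ & not semi-sharp & \cite{BHHLM}\\
$2$ & $m_2(H)\ge19$ & sharp & Theorem~\ref{thm:anti}\\\bottomrule
\end{tabular}
\caption{Thresholds for the constrained Ramsey property for $(K_{1,k},H)$}\label{tab}
\end{table}

We have not determined which exceptional graphs other than $K_3$ have a sharp threshold when $k=3$. None of them is $2$-balanced, and the difficulty is that a few rainbow triangles may or may not force a rainbow $H$. Our proof also does not show that $\hat p\,n^{1/m_2(H)}$ converges, and it would be interesting to prove this for all the pairs in Theorem~\ref{thm:main}.

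\end{document}
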